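\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.3in]{geometry}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cU{\mathcal U}
\def\cT{\mathcal T}
\def\m{\mathfrak m}
\def\ot{\otimes}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
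\numberwithin{equation}{theorem}

\begin{document}

\title[Factorial isolated singularities]
{Factorial isolated singularities whose Poincar\'e series are transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02, 13D40, 13F15, 14M05}
\keywords{Poincar\'e series, factorial ring, self-dual complex, Pfaffian, Golod homomorphism}

\begin{abstract}
Let $R$ be the homogeneous coordinate ring of a smooth, projectively normal, complex variety. We prove that the Poincar\'e series of the residue field of $R$ can be transcendental, even when $R$ is Gorenstein and factorial. This happens for a surface in $\PP^{11}$, so $R$ has dimension three, which is the least possible for a graded factorial ring. More generally, after a substitution $t\mapsto t^m$, the Poincar\'e series of any Noetherian local $\CC$-algebra with residue field $\CC$ is rationally related to that of such a surface. Thus the rationality question of Kaplansky and Serre has a negative answer for factorial isolated singularities.
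\end{abstract}

\maketitle

\section{Introduction.}

Let $R$ be the homogeneous coordinate ring of a smooth, projectively normal, complex variety, and let
$$P^R_\CC(t)=\sum_{i\ge 0}\dim_\CC\Tor_i^R(\CC,\CC)\,t^i$$
be its Poincar\'e series. Theorem~\ref{main} and Corollary~\ref{cor} show that $P^R_\CC$ can be transcendental over $\QQ(t)$, even if $R$ is a Gorenstein unique factorization domain. The varieties are surfaces in $\PP^{11}$ and threefolds in $\PP^{12}$. If one gives up factoriality, then curves in $\PP^{10}$ suffice.

Kaplansky and Serre asked whether the Poincar\'e series of a Noetherian local ring is always rational. It is rational for complete intersections \cite{T57}, for rings of codepth at most three \cite{AKM}, and for Gorenstein rings of codimension four \cite{JKM,AKM}. Anick \cite{An82} found an Artinian counterexample, and B{\o}gvad \cite{Bo83} found one which is Gorenstein. Anick and Gulliksen \cite{AG85} proved that Poincar\'e series of local rings are, up to rational relation, the same as Hilbert series of finitely presented graded associative algebras.

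The question has since been studied for rings which come from geometry. Fr\"oberg and Roos \cite{FR00} gave an affine monomial curve with irrational Poincar\'e series, Roos and Sturmfels \cite{RoS98} gave a projective one, and L\"ofwall, Lundqvist, and Roos \cite{LLR} gave a Gorenstein numerical semigroup ring. These domains are not normal. We know of no published counterexample which is a normal isolated singularity, and of none which is factorial. Factoriality does force rationality in low dimension: Mori \cite{Mo77} proved that a two-dimensional, positively graded, factorial $\CC$-algebra is a complete intersection.

It is easier to find a module with transcendental Poincar\'e series than to find a ring with this property. Roos \cite{Ro05} discovered that such modules exist over tensor products of very small Koszul algebras. There are two classical ways to pass from a module to a ring. One can form a trivial extension \cite{Gu72}, or one can factor out an ideal which has been multiplied by a high power of the maximal ideal \cite{Le75}. Both constructions create nilpotent elements. We pass from a module $M$ over a ring $A$ to a quotient $R$ of $A$ by means of a self-dual exact sequence
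\begin{equation}\tag{$*$}\label{star}
0\to A\to M^*\to M\to A\to R\to 0.
\end{equation}
This is the Pfaffian complex of Buchsbaum and Eisenbud \cite{BE77}, in the form for vector bundles which is used by Okonek \cite{Ok94}.

The argument runs as follows. In Section~\ref{ambient} we construct $A$. It is a Koszul Gorenstein ring, $\Proj A$ is a smooth sixfold with cyclic Picard group, and an Artinian reduction of $A$ is a tensor product. Three lemmas are then needed.

Lemma~\ref{module} produces a maximal Cohen--Macaulay $A$-module $M$ of odd rank. The series $P^A_M$ encodes the Hilbert series of a prescribed associative algebra, while $P^A_{M^*}$ is rational. The encoding follows an idea of Roos \cite{Ro05}.

Lemma~\ref{geometry} shows that a general alternating map $M^*\to M$ of large degree gives a sequence (\ref{star}) in which $\Proj R$ is a smooth threefold with cyclic Picard group. The threefold is not a complete intersection in $\Proj A$. However, it is a linear section of a larger, singular variety whose class group is easy to find, and a theorem of Ravindra and Srinivas \cite{RS06} applies.

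Lemma~\ref{series} computes $P^R_\CC$. For reasons of degree, the only product in $\Tor^A(R,\CC)$ which could be nonzero lands on the class that comes from the left-hand copy of $A$ in (\ref{star}). This product agrees, up to homotopy, with the pairing $M\ot M^*\to A$ which expresses the self-duality. The comparison is the one that Kustin \cite[Lemma~3.5]{Ku19} makes for free resolutions of length four. Our module $M$ has no free summand, so the product vanishes and $A\to R$ is a Golod homomorphism.

\tableofcontents

\section{Notation and known results.}\label{prelim}

\begin{conventions}
The ground field is $\CC$. Commutative rings are standard graded, unless we say otherwise, and $\m$ is the homogeneous maximal ideal. Modules are graded and finitely generated. Let $L$ be a module over the commutative ring $A$.
\begin{enumerate}[\rm(a)]
\item We write $P^A_L(t)=\sum_i\dim\Tor^A_i(L,\CC)\,t^i$. The Hilbert series of a graded vector space $W$ is $H_W(t)$.
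\item We write $L^*=\Hom_A(L,A)$. If $L$ has finite length, then $L^\vee=\Hom_\CC(L,\CC)$. The $j^{\text{th}}$ syzygy in a minimal free resolution of $L$ is $\Omega^jL$.
\item An element of homological degree $i$ and internal degree $j$ has {\it level} $j-i$. Levels add under multiplication, and differentials raise the level by one.
\item Two power series are {\it rationally related} if they generate the same field over $\QQ(t)$.
\end{enumerate}
\end{conventions}

\begin{chunk}\label{linear}
If $\ell$ is a regular linear form of $A$ and $L$ is an $A/(\ell)$-module, then $P^A_L=(1+t)P^{A/(\ell)}_L$; see \cite[Sect.~3.3]{Av98}.

The ring $A$ is {\it Koszul} if $\Tor^A(\CC,\CC)$ is concentrated in level zero. In this case $\Ext_A(\CC,\CC)$ is the quadratic dual of $A$. The Koszul property is preserved by tensor products, and $A$ is Koszul if and only if $A/(\ell)$ is; see \cite{PP05}. Avramov and Eisenbud \cite{AE92} proved that if $A$ is Koszul and $L$ is any $A$-module, then only finitely many levels occur in $\Tor^A(L,\CC)$.
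\end{chunk}

\begin{chunk}\label{golod}
Let $R=A/I$ with $I\subseteq\m^2$. Let $K$ be the Tate resolution of $\CC$ over $A$. It is a minimal resolution and a Differential Graded algebra; see \cite[Sect.~6.3]{Av98}. Put $F=R\ot_AK$, so that $\HH(F)=\Tor^A(R,\CC)$, and fix a homogeneous basis of $\HH_{\ge1}(F)$. A {\it trivial Massey operation} assigns to each nonempty finite sequence $h_1,\dots,h_s$ of basis elements an element $\mu(h_1,\dots,h_s)$ of $F$. One requires that $\mu(h)$ is a cycle in the class $h$ and that
\begin{equation}\label{massey}
\partial\mu(h_1,\dots,h_s)=\sum_{j=1}^{s-1}\overline{\mu(h_1,\dots,h_j)}\,\mu(h_{j+1},\dots,h_s),
\end{equation}
where $\overline x=(-1)^{i+1}x$ for $x\in F_i$. If (\ref{massey}) holds for all shorter sequences, then its right side is a cycle. Levin \cite{Le75} proved that if a trivial Massey operation exists and takes values in $\m F$, then
\begin{equation}\label{golod-formula}
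P^R_\CC=\frac{P^A_\CC}{1-t(P^A_R-1)}.
\end{equation}
\end{chunk}

\begin{chunk}\label{lefschetz}
We use the following facts about divisor class groups.
\begin{enumerate}[\rm(a)]
\item\label{GL} Let $Z$ be a normal projective variety of dimension at least four, let $Z\to\PP^s$ be a finite morphism, and let $Z'$ be the inverse image of a general hyperplane. Then $Z'$ is a normal variety and restriction $\Cl Z\to\Cl Z'$ is an isomorphism \cite[Thm.~1]{RS06}.
\item\label{NL} Let $Y\subseteq\PP^s$ be a smooth projective threefold such that $\omega_Y(1)$ is globally generated. If $Y'$ is a very general hyperplane section, then $\Pic Y\to\Pic Y'$ is an isomorphism \cite[Thm.~1]{RS09}.
\item\label{cone} Let $R$ be Cohen--Macaulay of dimension at least two, with $\Proj R$ smooth. Then $R$ is a normal domain, by Serre's criterion. A normal standard graded domain is factorial if and only if the hyperplane class generates the class group of its $\Proj$; see \cite[Ex.~II.6.3]{Ha77}.
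\end{enumerate}
\end{chunk}

\begin{chunk}\label{pfaffian}
Let $r\ge2$, and let $\Pf_r$ be the scheme defined by the Pfaffians of order $2r$ of a generic alternating matrix of size $2r+1$. Over any field, its coordinate ring is a factorial domain of codimension three \cite{Av79,KL80}. The variety $\Pf_r$ is smooth away from the matrices of rank at most $2r-4$, and these have codimension seven in $\Pf_r$.

Let $\phi$ be any alternating matrix of size $2r+1$ over a Noetherian local ring $S$, and let $p$ be the row of its signed Pfaffians of order $2r$. If the entries of $p$ generate either the unit ideal or an ideal of grade three, then
$$0\to S\xrightarrow{p^*}S^{2r+1}\xrightarrow{\phi}S^{2r+1}\xrightarrow{p}S$$
is exact \cite{BE77}.
\end{chunk}

\section{The ambient ring.}\label{ambient}

Let $B$ be the homogeneous coordinate ring of the Grassmannian $\operatorname{Gr}(2,5)\subseteq\PP^9$. It is a factorial, Gorenstein, Koszul ring of dimension seven, with $h$-vector $(1,3,1)$. A reduction of $B$ by a linear system of parameters is determined by a nondegenerate quadratic form in three variables. Hence every such reduction is isomorphic to
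$$B_0=\CC[x,y,z]/(x^2,\ z^2,\ xy,\ yz,\ xz-y^2).$$

\begin{lemma}\label{A}
There is a Koszul Gorenstein domain $A$, of dimension seven and embedding dimension thirteen, with the following properties.
\begin{enumerate}[\rm(a)]
\item The variety $X=\Proj A$ is smooth, and $\cO_X(1)$ generates $\Pic X$.
\item The ring $A_0=B_0\ot_\CC B_0$ is a quotient of $A$ by a regular sequence of linear forms.
\item The canonical module of $A$ is $A(-3)$, and
\begin{equation}\label{PA}
P^A_\CC=\frac{(1+t)^7}{(1-3t+t^2)^2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A Pl\"ucker coordinate $b$ is a prime element of $B$, and $B[b^{-1}]$ is a localization of a polynomial ring. The elements $b\ot1$ and $1\ot b$ of $B\ot_\CC B$ are therefore prime, and inverting them gives a factorial ring. By Nagata's criterion, $B\ot_\CC B$ is factorial. Thus the class group of
$$J=\Proj(B\ot_\CC B)\subseteq\PP^{19}$$
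is generated by the hyperplane class. The variety $J$ is the join of two copies of $\operatorname{Gr}(2,5)$. It has dimension thirteen, and it is smooth away from these two copies, each of which has dimension six.

Cut $J$ by seven general hyperplanes $\ell_i\ot1+1\ot\ell_i'$, one at a time. Let $A$ be the corresponding quotient of $B\ot_\CC B$. It is Gorenstein and Koszul of dimension seven. The scheme $X$ misses both Grassmannians, so it is smooth by Bertini's theorem. The ring $A$ is a domain by \ref{lefschetz}.(\ref{cone}), and (a) follows from \ref{lefschetz}.(\ref{GL}).

Since $X$ misses both Grassmannians, each of the sequences $\ell_1,\dots,\ell_7$ and $\ell_1',\dots,\ell_7'$ is a system of parameters of $B$. The quotient of $A$ by the seven forms $\ell_i\ot1$ is
$$B/(\ell_1,\dots,\ell_7)\ot_\CC B/(\ell'_1,\dots,\ell'_7)\cong A_0.$$
This proves (b). The Koszul ring $A_0$ has Hilbert series $(1+3t+t^2)^2$ and socle degree four, so (c) follows from (b) and \ref{linear}.
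\end{proof}

\section{The main result.}

Theorem~\ref{main} is deduced in this section from Lemmas~\ref{module}, \ref{geometry}, and \ref{series}. These lemmas are established in Sections~\ref{prove-module}, \ref{prove-geometry}, and \ref{prove-series}, respectively. For the rest of the paper, $A$ and $X$ are as in Lemma~\ref{A}.

\begin{data}\label{data-algebra}
Let $\Lambda$ be a graded associative $\CC$-algebra which is presented by generators $\lambda_1,\dots,\lambda_g$ of positive degrees $d_1,\dots,d_g$, with $g\ge1$, and by finitely many homogeneous relations of positive degree. Let $m$ be a positive integer with
$$\sum_{i=1}^g2^{-md_i}\le1.$$
\end{data}

\begin{data}\label{data-module}
Let $M$ be a maximal Cohen--Macaulay $A$-module of rank $2r+1$, with $r\ge2$. Assume that every homomorphism $M\to A$ has image in $\m$. The sheaf $\cE$ on $X$ associated to $M$ is locally free because $X$ is smooth. Let $c$ be the integer with $\det\cE\cong\cO_X(c)$. For an integer $e$, put $n=re+c$.
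\end{data}

\begin{lemma}\label{module}
Adopt Data~{\rm\ref{data-algebra}}. There is a module $M$, as in Data~{\rm\ref{data-module}}, such that $P^A_{M^*}$ is rational and
$$P^A_M(t)=a_0(t)+b_0(t)H_\Lambda(t^m)$$
for some $a_0,b_0\in\QQ(t)$ with $b_0\ne0$.
\end{lemma}

\begin{lemma}\label{geometry}
Adopt Data~{\rm\ref{data-module}}. For every sufficiently large $e$ there is an acyclic complex
\begin{equation}\label{G}
G:\quad 0\to A(-2n-e)\xrightarrow{p^*}M^*(-n-e)\xrightarrow{\phi}M(-n)\xrightarrow{p}A
\end{equation}
such that the ring $R=\HH_0(G)$ has the following properties.
\begin{enumerate}[\rm(a)]
\item The ring $R$ is Gorenstein of dimension four, with canonical module $R(2n+e-3)$.
\item The scheme $Y=\Proj R$ is a smooth variety, and $\cO_Y(1)$ generates $\Pic Y$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{series}
Adopt Data~{\rm\ref{data-module}}. If $e$ is sufficiently large and $R$ is as in Lemma~{\rm\ref{geometry}}, then $R$ has embedding dimension thirteen and
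\begin{equation}\label{PR}
P^R_\CC=\frac{P^A_\CC}{1-t^2P^A_M-t^3P^A_{M^*}-t^4}.
\end{equation}
\end{lemma}

\begin{theorem}\label{main}
Adopt Data~{\rm\ref{data-algebra}}, and let $d$ be $2$, $3$, or $4$. There is a standard graded normal Gorenstein domain $R$, of dimension $d$ and embedding dimension $d+9$, such that
\begin{enumerate}[\rm(a)]
\item $\Proj R$ is smooth,
\item $R$ is factorial if $d\ge3$, and
\item there are $a,b\in\QQ(t)$, with $b\neq0$, for which
$$\frac1{P^R_\CC(t)}=a(t)+b(t)H_\Lambda(t^m).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Take $M$ from Lemma~\ref{module}, take $e$ large, and take $R$ from Lemma~\ref{geometry}. This ring is a factorial domain by \ref{lefschetz}.(\ref{cone}). Assertion (c) follows from (\ref{PR}), (\ref{PA}), and Lemma~\ref{module}. This settles the case $d=4$.

The sheaf $\omega_Y(1)=\cO_Y(2n+e-2)$ is globally generated. Let $\ell$ be a very general linear form. Then $R/(\ell)$ is Gorenstein, its $\Proj$ is smooth, and it is a factorial domain by \ref{lefschetz}.(\ref{NL}) and (\ref{cone}). Its quotient by one more general linear form is a normal Gorenstein domain whose $\Proj$ is a smooth curve. By \ref{linear}, each of these two steps divides the Poincar\'e series by $1+t$, so (c) persists.
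\end{proof}

\begin{corollary}\label{cor}
\mbox{}
\begin{enumerate}[\rm(a)]
\item There is a smooth surface in $\PP^{11}$ whose homogeneous coordinate ring is Gorenstein and factorial and has a transcendental Poincar\'e series.
\item Let $S$ be a Noetherian local $\CC$-algebra with residue field $\CC$. For every sufficiently large $m$, there is a smooth surface in $\PP^{11}$ whose homogeneous coordinate ring $R$ is Gorenstein and factorial, and for which $P^R_\CC(t)$ is rationally related to $P^S_\CC(t^m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\Lambda$ be the enveloping algebra of the Lie algebra with basis $e_1,e_2,\dots$, where $\deg e_i=i$ and $[e_i,e_j]=(j-i)e_{i+j}$. It is generated by $e_1$ and $e_2$, subject to finitely many relations \cite{Uf80}. Its Hilbert series is $\prod_{i\ge1}(1-t^i)^{-1}$. This series has the unit circle as a natural boundary, so it is transcendental. Apply Theorem~\ref{main} with $m=1$ and $d=3$.

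(b) By \cite{AG85}, $P^S_\CC$ is rationally related to the Hilbert series of a finitely presented connected graded algebra $\Lambda$. Apply Theorem~\ref{main} to $\Lambda$.
\end{proof}

\begin{remark}
The dimension three in Corollary~\ref{cor} cannot be lowered, because graded factorial $\CC$-algebras of smaller dimension are complete intersections \cite{Mo77}. We do not claim that the codimension nine is optimal. By \cite{AKM,JKM}, the codimension of a Gorenstein example is at least five.
\end{remark}

\section{The proof of Lemma~\ref{module}.}\label{prove-module}

Data~\ref{data-algebra} is in effect throughout this section. We first make a module over the Yoneda algebra of $A_0$, then a module of finite length over $A_0$, and finally the module $M$.

The quadratic dual of $B_0$ is
$$U=\CC\langle\xi,\eta,\zeta\rangle/(\xi\zeta+\zeta\xi+\eta^2).$$
The algebra $\cU=\Ext_{A_0}(\CC,\CC)$ is the graded tensor product $U\ot U$, in which the two factors commute up to the usual sign. It is a quadratic algebra, with $H_\cU=(1-3t+t^2)^{-2}$. Modules over $\cU$ are left modules.

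The inequality in Data~\ref{data-algebra} is Kraft's inequality. It guarantees that there are words $w_1,\dots,w_g$ in $\xi$ and $\eta$, of lengths $md_1,\dots,md_g$, none of which is a suffix of another. Let $T$ be the subalgebra of $U$ that they generate.

\begin{observation}\label{free}
The algebra $T$ is free on $w_1,\dots,w_g$, and $U$ is a free right $T$-module. Left multiplication by $w_1$ is injective on $U$.
\end{observation}

\begin{proof}
One may order the words so that $\xi\zeta$ is the leading term of the relation of $U$. This word does not overlap itself, so the words which avoid $\xi\zeta$ form a basis of $U$. This set of words is closed under right multiplication by $\xi$ and $\eta$. Each such word is uniquely a product $uv$, where $v$ is a product of the $w_i$ and no $w_i$ is a suffix of $u$. The factorization of $v$ into the $w_i$ is also unique. This proves the first sentence.

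The words which avoid $\zeta\xi$ form a second basis of $U$. This basis is closed under left multiplication by $\xi$ and $\eta$, which proves the second sentence.
\end{proof}

\begin{lemma}\label{W}
There is a finitely presented graded $\cU$-module $W$ such that
\begin{equation}\label{HW}
H_W(t)=\left(\frac{1-\sum_it^{md_i}}{1-3t+t^2}\right)^{2}H_\Lambda(t^m)
\end{equation}
and $\Hom_\cU(W_{\ge q},\cU)=0$ for all $q$.
\end{lemma}

\begin{proof}
Multiply all degrees in $\Lambda$ by $m$. Let $\cT$ be the subalgebra $T\ot T$ of $\cU$. For homogeneous $\lambda\in\Lambda$, define
$$(w_i\ot1)\lambda=\lambda_i\lambda\quad\text{and}\quad(1\ot w_i)\lambda=(-1)^{\deg w_i\deg\lambda}\lambda\lambda_i.$$
The two families of operators commute up to the required sign, so $\Lambda$ is a $\cT$-module.

This module is finitely presented. Indeed, the cyclic $\cT$-module with relations $w_i\ot1-1\ot w_i$ is the free algebra on the $\lambda_i$, with the action given by the same formulas. Its graded submodules are the graded two-sided ideals. Hence the finitely many relations of $\Lambda$ complete a presentation.

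Put $W=\cU\ot_\cT\Lambda$. By Observation~\ref{free}, $\cU$ is a free right $\cT$-module. Formula (\ref{HW}) follows.

A homomorphism $W\to\cU$ sends the generator to an element $u$ with
$$(w_1\ot1)u=(1\ot w_1)u.$$
Grade $\cU$ by the degree in the first factor. If $u\neq0$, then $w_1\ot1$ annihilates the highest component of $u$, contrary to Observation~\ref{free}. Thus $\Hom_\cU(W,\cU)=0$.

Observation~\ref{free} also gives $\Hom_U(\CC,U)=0$. The Koszul complex resolves $\CC$ by finitely generated free $U$-modules, so the K\"unneth formula yields $\Ext^1_\cU(\CC,\cU)=0$. The module $W/W_{\ge q}$ has finite length, and therefore $\Ext^1_\cU(W/W_{\ge q},\cU)=0$. Every homomorphism $W_{\ge q}\to\cU$ thus extends to $W$, and so is zero.
\end{proof}

\begin{lemma}\label{N}
There is an $A_0$-module $N$ such that $P^A_{N^\vee}$ is rational and
$$P^A_N(t)=a_1(t)+b_1(t)H_\Lambda(t^m)$$
for some $a_1,b_1\in\QQ(t)$ with $b_1\ne0$.
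\end{lemma}

\begin{proof}
Choose $q$ larger than the degrees of the relations of the cyclic module $W$. Since $\cU$ is quadratic, the module $\cU_{\ge q}$ is generated in degree $q$ and has its relations in degree $q+1$. The kernel of $\cU_{\ge q}\to W_{\ge q}$ is generated in degree $q$. Hence $W'=W_{\ge q}(q)$ has a presentation
$$\cU(-1)^u\xrightarrow{\ \cdot D\ }\cU^v\to W'\to0,$$
where $D=(D_{ij})$ is a $u\times v$ matrix which acts on row vectors. The entries of $D$ lie in $\cU_1$, the dual of the space of linear forms of $A_0$.

Let $N$ have a basis $x_1,\dots,x_v$ in degree zero and a basis $y_1,\dots,y_u$ in degree one. For each linear form $\ell$, define
$$\ell x_j=\sum_iD_{ij}(\ell)y_i\quad\text{and}\quad\ell y_i=0.$$
This makes $N$ an $A_0$-module, with an exact sequence
$$0\to\CC(-1)^u\to N\to\CC^v\to0.$$
Apply $\Ext_{A_0}(-,\CC)$. Up to sign, the connecting homomorphism is right multiplication by $D$. If $W''\subseteq\cU(-1)^u$ is its kernel, then
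$$P^{A_0}_N=H_{W'}+t^{-1}H_{W''}\quad\text{and}\quad H_{W''}=H_{W'}-(v-ut)H_\cU.$$
It follows that
\begin{equation}\label{PN}
P^{A_0}_N=(1+t^{-1})H_{W'}-(vt^{-1}-u)H_\cU.
\end{equation}
The series $t^qH_{W'}$ differs from $H_W$ by a polynomial. The assertion about $P^A_N$ now follows from (\ref{HW}), (\ref{PN}), and \ref{linear}.

The module $N^\vee$ arises in the same way from the transpose $D^{\rm T}$. The relations of $\cU$ are symmetric tensors, so $\cU$ has an anti-automorphism which fixes $\cU_1$. This anti-automorphism identifies the kernel of right multiplication by $D^{\rm T}$ with the set of columns that are annihilated by $D$. The latter set is $\Hom_\cU(W',\cU)$, which is zero by Lemma~\ref{W}. Therefore $P^{A_0}_{N^\vee}=(u-vt)H_\cU$, and $P^A_{N^\vee}$ is rational by \ref{linear}.
\end{proof}

\begin{observation}\label{syz}
Let $L$ be an $A$-module of finite length and let $j\ge8$.
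\begin{enumerate}[\rm(a)]
\item The module $\Omega^jL$ is zero or maximal Cohen--Macaulay, and every homomorphism $\Omega^jL\to A$ has image in $\m$.
\item The series $t^jP^A_{\Omega^jL}-P^A_L$ and $P^A_{(\Omega^jL)^*}-t^{j-7}P^A_{L^\vee}$ are polynomials.
\end{enumerate}
\end{observation}

\begin{proof}
Let $E$ be the minimal free resolution of $L$. The ring $A$ is Gorenstein of dimension seven. Thus $\Ext^i_A(L,A)=0$ for $i\ne7$, and $\Ext^7_A(L,A)$ is $L^\vee$, up to a shift.

The first part of (a) is the depth lemma. Since $\Ext^j_A(L,A)=0$, a homomorphism $\Omega^jL\to A$ extends to $E_{j-1}$. It has image in $\m$ because $\Omega^jL\subseteq\m E_{j-1}$.

The first part of (b) is clear. The exact sequence
$$0\to E_0^*\to\dots\to E_6^*\to(\Omega^7L)^*\to\Ext^7_A(L,A)\to0$$
shows that $(\Omega^7L)^*$ and $L^\vee$ have the same Betti numbers in large homological degree. For $i\ge7$, the sequence
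$$0\to(\Omega^iL)^*\to E_i^*\to(\Omega^{i+1}L)^*\to0$$
is exact. The second part of (b) follows.
\end{proof}

\begin{chunk}{\it Proof of Lemma~{\rm\ref{module}}.}
The sum of the ranks of $\Omega^j\CC$ and $\Omega^{j+1}\CC$ is the $j^{\text{th}}$ Betti number of $\CC$. Hence (\ref{PA}) gives
$$\sum_j\rank(\Omega^j\CC)\,t^j=\frac{t(1+t)^6}{(1-3t+t^2)^2}.$$
Modulo $2$, the numerator and the denominator are relatively prime, so the reduction of this series is not a polynomial. Thus there is a $j\ge8$ for which $\Omega^j\CC$ has odd rank. Take $N$ from Lemma~\ref{N}, form syzygies over $A$, and put
$$M=(\Omega^8N)^{\oplus2}\oplus(\Omega^j\CC)^{\oplus5}.$$
The rank of $M$ is odd and at least five. The other requirements of Data~\ref{data-module} hold by Observation~\ref{syz}.(a). The assertions about $P^A_M$ and $P^A_{M^*}$ follow from Observation~\ref{syz}.(b), Lemma~\ref{N}, and (\ref{PA}). \hfill\qed
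\end{chunk}

\section{The proof of Lemma~\ref{geometry}.}\label{prove-geometry}

\begin{data}\label{data-cone}
Adopt Data~\ref{data-module}. Fix an integer $e_0$ and global sections $\sigma_1,\dots,\sigma_s$ which generate $(\bigwedge^2\cE)(e_0)$. Let $e>e_0$ and put $f=e-e_0$. Let $\pi:V\to X$ be the total space of the vector bundle $\cO_X(f)^{\oplus s}$, with tautological sections $v_1,\dots,v_s$ of $\pi^*\cO_X(f)$. Let $Z^\circ\subseteq V$ be the subscheme defined by the Pfaffians of order $2r$ of the alternating tensor $\sum_iv_i\sigma_i$.
\end{data}

\begin{lemma}\label{Zcirc}
Adopt Data~{\rm\ref{data-cone}}. Then $Z^\circ$ is a normal variety of dimension $s+3$, its singular locus has codimension at least seven, and $\Cl Z^\circ$ is generated by $\pi^*\cO_X(1)$.
\end{lemma}

\begin{proof}
The $\sigma_i$ define a surjection of vector bundles $\cO_X(f)^{\oplus s}\to(\bigwedge^2\cE)(e)$, which splits locally. So, locally over $X$ in the Zariski topology, $Z^\circ$ is the product of the base, the variety $\Pf_r$, and an affine space. The first two assertions follow from \ref{pfaffian}.

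The generic fiber of $Z^\circ\to X$ has a factorial coordinate ring, again by \ref{pfaffian}. Hence $\Cl Z^\circ$ is generated by the prime divisors which do not dominate $X$. By the local product structure, each of these is the pullback of a prime divisor of $X$. Apply Lemma~\ref{A}.(a).
\end{proof}

\begin{lemma}\label{Y}
Adopt Data~{\rm\ref{data-cone}}. There are forms $g_1,\dots,g_s\in A_f$ such that the Pfaffians of order $2r$ of $\phi=\sum_ig_i\sigma_i$ define a smooth irreducible threefold $Y\subseteq X$, and $\cO_Y(1)$ generates $\Pic Y$.
\end{lemma}

\begin{proof}
Embed $X$ by the forms of degree $f$, and form the projective cone over the image with $s$ new coordinates $v_1,\dots,v_s$. The vertex is a linear space of dimension $s-1$, and its complement in the cone is $V$. Let $Z$ be the normalization of the closure of $Z^\circ$ in the cone. Then $Z$ has a finite morphism to projective space. It contains $Z^\circ$ as an open subset, and $Z\setminus Z^\circ$ has dimension at most $s-1$. In particular, $\Cl Z=\Cl Z^\circ$.

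Cut $Z$ by $s$ general hyperplanes, one at a time. The intersection of these hyperplanes misses the vertex. It is therefore given by equations $v_i=g_i$, with $g_i\in A_f$. Consequently the resulting section of $Z$ lies in $Z^\circ$, and $\pi$ identifies it with the scheme $Y$ of the statement.

This section also misses the singular locus of $Z^\circ$, which has dimension at most $s-4$. So $Y$ is smooth of dimension three, by Bertini's theorem. Each of the $s$ cuts is made on a normal projective variety of dimension at least four. By \ref{lefschetz}.(\ref{GL}), $Y$ is irreducible and $\Cl Z\to\Cl Y$ is an isomorphism. Lemma~\ref{Zcirc} finishes the proof.
\end{proof}

\begin{chunk}{\it Proof of Lemma~{\rm\ref{geometry}}.}
Take $\phi$ and $Y$ from Lemma~\ref{Y}. The divided power $\phi^{(r)}$ is a section of
$$\textstyle(\bigwedge^{2r}\cE)(re)\cong\cE^*(re+c)=\cE^*(n).$$
It defines a map $p:\cE(-n)\to\cO_X$, which in local bases is the row of signed Pfaffians of $\phi$. Since $Y$ has codimension three, \ref{pfaffian} shows that
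$$0\to\cO_X(-2n-e)\xrightarrow{p^*}\cE^*(-n-e)\xrightarrow{\phi}\cE(-n)\xrightarrow{p}\cO_X\to\cO_Y\to0$$
is exact.

The ring $A$ is Gorenstein, so $M^*$ is maximal Cohen--Macaulay. The modules $A$, $M$, and $M^*$ are thus the modules of twisted global sections of their sheaves. In this way we obtain the complex $G$ of (\ref{G}). Its terms have depth seven, and its homology in positive degrees has finite length. By the Acyclicity Lemma of Peskine and Szpiro, $G$ is acyclic.

The ring $R=\HH_0(G)$ has $\Proj R=Y$, which gives (b). It has dimension four, and it has depth at least $7-3$ by the depth lemma. So $R$ is Cohen--Macaulay. Since $\Ext^i_A(G_j,A)=0$ for $i>0$, the complex $G^*$ computes $\Ext_A(R,A)$. The last map of $G^*$ is $p:M(n+e)\to A(2n+e)$. Therefore $\Ext^3_A(R,A)\cong R(2n+e)$, and (a) follows from Lemma~\ref{A}.(c). \hfill\qed
\end{chunk}

\section{The proof of Lemma~\ref{series}.}\label{prove-series}

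\begin{data}\label{data-level}
Adopt Data~\ref{data-module}. By \ref{linear}, there is an integer $C\ge3$ such that the levels of $\Tor^A(M,\CC)$ and $\Tor^A(M^*,\CC)$ have absolute value at most $C-3$. Let $G$ and $R$ be as in Lemma~\ref{geometry}. The integer $e$ is taken to be large in terms of $r$, $c$, and $C$.
\end{data}

\begin{lemma}\label{levels}
Adopt Data~{\rm\ref{data-level}}.
\begin{enumerate}[\rm(a)]
\item One has $P^A_R=1+tP^A_M+t^2P^A_{M^*}+t^3$.
\item Every level which occurs in $\Tor^A_{\ge1}(R,\CC)$ is within $C$ of $n$, is within $C$ of $n+e$, or is equal to $2n+e-3$.
\item The part of level $2n+e-3$ is spanned by one class $\tau$, which has homological degree three. The projection of $G$ onto $G_3$ induces a map $\Tor^A_3(R,\CC)\to G_3\ot_A\CC$ which does not vanish on $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The acyclic complex $G$ gives a spectral sequence
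$$E^1_{i,j}=\Tor^A_j(G_i,\CC)\Longrightarrow\Tor^A_{i+j}(R,\CC).$$
Compute levels with respect to the total homological degree $i+j$. Column $0$ is one copy of $\CC$, in level $0$. Columns $1$ and $2$ have levels within $C$ of $n$ and of $n+e$, respectively. Column $3$ is one copy of $\CC$, in position $(3,0)$ and level $2n+e-3$.

Each differential joins two different columns and changes the level by one. For large $e$, the four ranges of levels are more than one apart. So all of the differentials vanish, and the three assertions follow. The map in (c) is an edge homomorphism.
\end{proof}

The second half of the next proof compares a product with a duality pairing, in the manner of \cite[Lemma~3.5]{Ku19}.

\begin{lemma}\label{products}
Adopt Data~{\rm\ref{data-level}}. Then the product of any two elements of $\Tor^A_{\ge1}(R,\CC)$ is zero.
\end{lemma}

\begin{proof}
Up to errors which are bounded independently of $e$, the levels in Lemma~\ref{levels}.(b) are $re$, $(r+1)e$, and $(2r+1)e$. Since $r\ge2$, the only way for a sum of two of these three numbers to equal one of them is
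$$re+(r+1)e=(2r+1)e.$$
So, for large $e$, a nonzero product of bihomogeneous classes is a multiple of $\tau$. Its factors then have homological degrees one and two.

Let $(E,\partial)$ be the minimal free resolution of $R$ over $A$. Let $\alpha:E\to G$ be a homogeneous map of complexes with $\alpha_0$ equal to the identity of $A$. The product on $\Tor^A(R,\CC)=E\ot_A\CC$ is induced by a comparison map $E\ot_AE\to E$, which we may take to be the identity on $E_0\ot E$. Fix $x\in E_1$, put $a=\partial x$, and let $h:E_i\to E_{i+1}$ be multiplication by $x$. Then
$$\partial h+h\partial=a\cdot\operatorname{id}_E.$$
By Lemma~\ref{levels}.(c), it suffices to show that $\alpha_3h:E_2\to A$ has image in $\m$. (From here on we suppress the shifts.)

Put $y=\alpha_1(x)\in M$, so that $p(y)=a$. Let $\rho:M^*\to A$ be evaluation at $y$. Since $G_4=0$, we have $\alpha_3\partial_4=0$. Therefore, on $E_3$,
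\begin{align*}
\alpha_3h\partial_3&=\alpha_3(a-\partial_4h)=a\alpha_3,\quad\text{and}\\
\rho\alpha_2\partial_3&=\rho\,p^*\alpha_3=p(y)\alpha_3=a\alpha_3.
\end{align*}
Thus $\alpha_3h-\rho\alpha_2$ is a cocycle in $E_2^*$. The $A$-module $R$ has grade three, so $\Ext^2_A(R,A)=0$. Hence there is a homomorphism $\sigma:E_1\to A$ with
$$\alpha_3h=\rho\alpha_2+\sigma\partial_2.$$
The first summand has image in $\m$, because every homomorphism $M\to A$ does. The second summand has image in $\m$, because $E$ is minimal.
\end{proof}

\begin{chunk}{\it Proof of Lemma~{\rm\ref{series}}.}
The image of $p$ is generated in degrees at least $n-C$. So it lies in $\m^2$, and $R$ has embedding dimension thirteen.

We construct a trivial Massey operation on the algebra $F=R\ot_AK$ of \ref{golod}. Choose a bihomogeneous basis of $\HH_{\ge1}(F)$, and choose a bihomogeneous cycle $\mu(h)$ in each basis class $h$. Let $s\ge2$, and assume that $\mu$ has been defined, with bihomogeneous values, on all sequences of length less than $s$. Let $h_1,\dots,h_s$ have levels $l_1,\dots,l_s$. By Lemma~\ref{levels}.(b), each $l_i$ is at least $n-C$.

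The right side of (\ref{massey}) is a cycle of positive homological degree and of level $\sum_il_i-(s-2)$. If $s=2$, then it is a boundary by Lemma~\ref{products}. If $s\ge3$, then its level is at least
$$s(n-C-1)+2\ge3(n-C-1)+2.$$
This exceeds $2n+e-3$ when $e$ is large, because $n-e=(r-1)e+c$ and $r\ge2$. In that case the cycle is a boundary by Lemma~\ref{levels}.(b). In both cases we may choose $\mu(h_1,\dots,h_s)$ to be a bihomogeneous element of level $\sum_il_i-(s-1)$ which satisfies (\ref{massey}).

Every value of $\mu$ has positive level. Since $A$ is Koszul, $F/\m F=\CC\ot_AK$ is concentrated in level zero. So $\mu$ takes values in $\m F$, and (\ref{golod-formula}) holds. Substituting Lemma~\ref{levels}.(a) into (\ref{golod-formula}) gives (\ref{PR}). \hfill\qed
\end{chunk}

\begin{thebibliography}{99}

\bibitem{An82} D.~Anick, {\it A counterexample to a conjecture of Serre}, Ann. of Math. (2) {\bf 115} (1982), 1--33.

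\bibitem{AG85} D.~Anick and T.~Gulliksen, {\it Rational dependence among Hilbert and Poincar\'e series}, J. Pure Appl. Algebra {\bf 38} (1985), 135--157.

\bibitem{Av79} L.~Avramov, {\it A class of factorial domains}, Serdica {\bf 5} (1979), 378--379.

\bibitem{Av98} L.~Avramov, {\it Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. {\bf 166}, Birkh\"auser, 1998, 1--118.

\bibitem{AE92} L.~Avramov and D.~Eisenbud, {\it Regularity of modules over a Koszul algebra}, J. Algebra {\bf 153} (1992), 85--90.

\bibitem{AKM} L.~Avramov, A.~Kustin, and M.~Miller, {\it Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra {\bf 118} (1988), 162--204.

\bibitem{Bo83} R.~B{\o}gvad, {\it Gorenstein rings with transcendental Poincar\'e-series}, Math. Scand. {\bf 53} (1983), 5--15.

\bibitem{BE77} D.~Buchsbaum and D.~Eisenbud, {\it Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. {\bf 99} (1977), 447--485.

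\bibitem{FR00} R.~Fr\"oberg and J.-E.~Roos, {\it An affine monomial curve with irrational Poincar\'e--Betti series}, J. Pure Appl. Algebra {\bf 152} (2000), 89--92.

\bibitem{Gu72} T.~Gulliksen, {\it Massey operations and the Poincar\'e series of certain local rings}, J. Algebra {\bf 22} (1972), 223--232.

\bibitem{Ha77} R.~Hartshorne, {\it Algebraic geometry}, Grad. Texts in Math. {\bf 52}, Springer, 1977.

\bibitem{JKM} C.~Jacobsson, A.~Kustin, and M.~Miller, {\it The Poincar\'e series of a codimension four Gorenstein ring is rational}, J. Pure Appl. Algebra {\bf 38} (1985), 255--275.

\bibitem{KL80} H.~Kleppe and D.~Laksov, {\it The algebraic structure and deformation of Pfaffian schemes}, J. Algebra {\bf 64} (1980), 167--189.

\bibitem{Ku19} A.~Kustin, {\it Resolutions of length four which are Differential Graded Algebras}, arXiv preprint, 2019.

\bibitem{Le75} G.~Levin, {\it Local rings and Golod homomorphisms}, J. Algebra {\bf 37} (1975), 266--289.

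\bibitem{LLR} C.~L\"ofwall, S.~Lundqvist, and J.-E.~Roos, {\it A Gorenstein numerical semigroup ring having a transcendental series of Betti numbers}, J. Pure Appl. Algebra {\bf 219} (2015), 591--621.

\bibitem{Mo77} S.~Mori, {\it Graded factorial domains}, Japan. J. Math. (N.S.) {\bf 3} (1977), 223--238.

\bibitem{Ok94} C.~Okonek, {\it Notes on varieties of codimension $3$ in $\PP^N$}, Manuscripta Math. {\bf 84} (1994), 421--442.

\bibitem{PP05} A.~Polishchuk and L.~Positselski, {\it Quadratic algebras}, Univ. Lecture Ser. {\bf 37}, Amer. Math. Soc., 2005.

\bibitem{RS06} G.~V.~Ravindra and V.~Srinivas, {\it The Grothendieck--Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. {\bf 15} (2006), 563--590.

\bibitem{RS09} G.~V.~Ravindra and V.~Srinivas, {\it The Noether--Lefschetz theorem for the divisor class group}, J. Algebra {\bf 322} (2009), 3373--3391.

\bibitem{Ro05} J.-E.~Roos, {\it Good and bad Koszul algebras and their Hochschild homology connection}, J. Pure Appl. Algebra {\bf 201} (2005), 295--327.

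\bibitem{RoS98} J.-E.~Roos and B.~Sturmfels, {\it A toric ring with irrational Poincar\'e--Betti series}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 326} (1998), 141--146.

\bibitem{T57} J.~Tate, {\it Homology of Noetherian rings and local rings}, Illinois J. Math. {\bf 1} (1957), 14--27.

\bibitem{Uf80} V.~Ufnarovskii, {\it Poincar\'e series of graded algebras}, Mat. Zametki {\bf 27} (1980), 21--32.

\end{thebibliography}

\end{document}
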